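\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Localization without a Sign Condition]{Band-Edge Localization for Random Vector Potentials without a Sign Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove band-edge localization for weak Anderson-type vector potentials added to a periodic magnetic Schr\"odinger operator in dimension $d\ge2$. At a nondegenerate edge, simple or not, it suffices that the single-site vector potential is not a gradient, and this condition is necessary. We also treat a class of degenerate edges, and obtain results at arbitrary disorder that include the bottom of the spectrum of the random magnetic Laplacian. The proofs combine a new initial length-scale estimate with a Wegner estimate derived from Cartan's lemma.
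\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of a magnetic Schr\"odinger operator do not depend monotonically on the vector potential. Proofs of localization for random vector potentials have mostly compensated for this with a sign condition that forces the spectrum to expand. In this paper we remove that condition. We study the operators on $L^2(\R^d)$, $d\geq2$, defined as forms by
\[
H_\omega(\lambda)=(i\nabla+A_0+\lambda A_\omega)^2+V_0,\qquad
A_\omega(x)=\sum_{j\in\Z^d}\omega_j u(x-j).
\]
We write $H_0=(i\nabla+A_0)^2+V_0$, and $\Sigma(\lambda)$ for the almost sure spectrum.

Ghribi, Hislop, and Klopp \cite{GHK} proved localization at internal band edges for small $\lambda$ under three assumptions on the edge. It must be simple (their (H4)) and nondegenerate (their (H5)), and the matrix of the first-order perturbation between the Bloch waves at the edge must be definite (their (Gh)). The last condition fails for every $u$ if $A_0=0$ and the Bloch wave is real. They also point out that localization near zero is missing for $A_0=V_0=0$. There, Nakamura \cite{N} proved Lifshitz tails, but the Wegner estimate of \cite{HK} does not apply.

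Borisov, Golovina, and Veseli\'c \cite{BGV} obtained initial length-scale estimates at the bottom of the spectrum for general weak random perturbations. Borisov, T\"aufer, and Veseli\'c \cite{BTV} deduced localization when the spectrum expands. They note that, for a weak magnetic perturbation of a nonmagnetic operator, their Wegner estimate holds only in the resolvent set. Other results based on the method of \cite{HK} are in \cite{DGR,U1}. Erd\H os and Hasler \cite{EH1,EH2} proved localization in two dimensions without any monotonicity. Their field is positive and is random on arbitrarily small scales, so it is not of the above form. Ueki \cite{U2} extended their approach to Gaussian fields.

We make the following standing assumptions.
\begin{enumerate}
\item[(H1)] $A_0$ and $V_0$ are real, bounded, and $\Z^d$-periodic.
\item[(H2)] $u\in C^1_0(\R^d;\R^d)$, and its magnetic field $du$ is not identically zero.
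\item[(H3)] The $\omega_j$ are iid with a bounded density $h_0$. Its support $I_0\subset[-1,1]$ satisfies $\min I_0<0<\max I_0$.
\end{enumerate}

An \emph{edge} of a closed subset of $\R$ is a finite endpoint of a component of its complement. We say that $H_\omega(\lambda)$ is \emph{localized at} $E_0$ if, in some open interval containing $E_0$, its spectrum is almost surely pure point with exponentially decaying eigenfunctions.

Let $E_*$ be an edge of $\sigma(H_0)$. For small $\lambda$ the adjacent gap stays open, and the corresponding edge $E_\lambda$ of $\Sigma(\lambda)$ satisfies $|E_\lambda-E_*|\le C\lambda$. Let $H_0(\theta)$ be the Floquet fibers of $H_0$, and put
\[
e(\theta)=\dist(E_*,\sigma(H_0(\theta))),\qquad Z=\{\theta:e(\theta)=0\}.
\]
We need only \emph{one} of the following two conditions.
\begin{enumerate}
\item[(H5$'$)] $Z$ is finite, and either (i) $\int e(\theta)^{-1}d\theta<\infty$, or (ii) $d=2$ and $e(\theta)\ge c\dist(\theta,Z)^2$.
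\item[(Gh$'$)] $E_*$ is not an eigenvalue of $H_0$, and there are Bloch solutions $\varphi,\varphi'$ at energy $E_*$ with $\la\varphi',(u\cdot(i\nabla+A_0)+(i\nabla+A_0)\cdot u)\varphi\ra\neq0$.
\end{enumerate}

\begin{thm}\label{main1}
Assume (H1)--(H3), and either (H5$'$) or (Gh$'$). There is $\lambda_0>0$ such that $H_\omega(\lambda)$ is localized at $E_\lambda$ for every $\lambda\in(0,\lambda_0]$.
\end{thm}

Condition (H5$'$) does not involve $u$. It holds whenever the Floquet eigenvalues reaching $E_*$ do so quadratically, in particular under the hypotheses of \cite{GHK} (see \cite{K}). It is generic for $A_0=0$ by a theorem of Tao and Yang \cite{TY}. Under (H5$'$), the condition $du\not\equiv0$ is also necessary; see section \ref{examples}.

Our second theorem places no restriction on the disorder.

\begin{thm}\label{main2}
Assume (H1)--(H3).
\begin{enumerate}
\item[(a)] If $A_0=0$ and $0\in I_0$, then $H_\omega(\lambda)$ is localized at $\inf\Sigma(\lambda)=\inf\sigma(H_0)$ for every $\lambda>0$.
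\item[(b)] Suppose that $I_0$ is an interval and $h_0\in C^\infty(\R)$. There is a set $\mathcal N\subset\R$ of Hausdorff dimension zero such that, for every $\lambda>0$, $H_\omega(\lambda)$ is localized at every edge of $\Sigma(\lambda)$ outside $\mathcal N$.
\end{enumerate}
\end{thm}

Part (a) settles the case left open in the introduction of \cite{GHK}. We do not prove localization at every edge for every $\lambda$. The remaining cases are listed in section \ref{examples}.

The main new step is the initial estimate under (H5$'$). An eigenvalue close to $E_\lambda$ is almost extremal as a function of $\omega$, so its gradient is small. We show that this imposes many nontrivial analytic conditions on $\omega$. Although $\lambda$ is small, their nontriviality is proved by sending one coupling constant to infinity.

\section{Band Edges and Scattering by Finitely Many Sites}\label{scatt}

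Inner products are antilinear in the first variable, and $\|\cdot\|_{-1}$ is the $H^{-1}$ norm. We write $\chi_x$ for the indicator of the unit cell at $x\in\Z^d$, and $B_R$ for the ball of radius $R$. Fix an open ball $Q\supset\supp u$, and set $Q_j=Q+j$ and $u_j=u(\cdot-j)$. For a sequence $t=(t_j)$ let
\[
H(t)=\Big(i\nabla+A_0+\sum_j t_ju_j\Big)^2+V_0,\qquad W(t)=H(t)-H_0 .
\]
We use weak unique continuation \cite{KT}: if $A$ and $V$ are bounded, an $H^1_{\rm loc}$ solution of $((i\nabla+A)^2+V)\psi=0$ in a domain vanishes identically if it vanishes on an open subset. (For $d=2$, add a dummy variable.) Throughout this section we assume (H5$'$).

\subsection{Fundamental Solutions}
By a \emph{fundamental solution} we mean a linear map $G:H^{-1}_{\rm comp}\to H^1_{\rm loc}$ such that $(H_0-E_*)Gf=f$, $\la Gf',f\ra=\la f',Gf\ra$, and
\[
\|Gf\|_{H^1(B_R)}\le CR^{d+1}\|f\|_{-1}\quad\text{if }\supp f\subset\overline B_R,\ R\ge1 .
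\]

Write $Z=\{\theta_a\}$. Near $\theta_a$, choose an analytic orthonormal frame of the spectral subspace of $H_0(\theta)$ near $E_*$. Regard it as a map $\Psi_a(\theta)$ from $\C^{m_a}$ to the $\theta$-quasiperiodic functions, and let $M_a(\theta)$ be the matrix of $H_0(\theta)-E_*$ in this frame. Put $\Psi_a=\Psi_a(\theta_a)$ and $\Psi=\bigoplus_a\Psi_a$. The range $\V$ of $\Psi$ is the span of the Bloch solutions at $E_*$.

\begin{lemma}\label{green}
There is a fundamental solution $G$ commuting with lattice translations with the following property. Let $G(j)f=(Gf)(\cdot+j)|_Q$ for $\supp f\subset\overline Q$. In case (i), $\|G(j)\|\to0$ as $|j|\to\infty$. In case (ii),
\[
G(j)=\sum_ae^{i\theta_a\cdot j}\Psi_a\big(-\Gamma_a\log|j|+O(1)\big)\Psi_a^*+O(|j|^{-1/2}),
\]
where $\Gamma=\bigoplus_a\Gamma_a$ is a definite Hermitian matrix.
\end{lemma}

\begin{proof}
Let $\mathcal G(\theta)f=e^{i\theta\cdot x}(H_0(\theta)-E_*)^{-1}\hat f(\theta)$, where $\hat f$ is the Floquet transform, and normalize $d\theta$ to have mass one. Near $\theta_a$, the operator $\mathcal G(\theta)$ equals $\Psi_a(\theta)M_a(\theta)^{-1}\Psi_a(\theta)^*$ plus a smooth term. In case (i), take $G=\int\mathcal G\,d\theta$ and use the Riemann--Lebesgue lemma.

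In case (ii), let $\beta$ be a radial cutoff to a small neighborhood of $0$, and take $G=\int\tilde{\mathcal G}\,d\theta$, where
\[
\tilde{\mathcal G}(\theta)=\mathcal G(\theta)-\sum_a\beta(\theta-\theta_a)\Psi_aM_a(\theta)^{-1}\Psi_a^* .
\]
The subtracted term is symmetric and has range in $\V$. Since $E_*$ is an edge, (ii) gives $M_a(\theta_a+\xi)=M_a^{(2)}(\xi)+O(|\xi|^3)$, where the quadratic parts $M_a^{(2)}$ are definite and have a common sign. Hence $\tilde{\mathcal G}=O(R^{d+1}|\xi|^{-1})$ on $B_R$, and $G$ is a fundamental solution. On $Q$ we also have $\nabla_\theta\tilde{\mathcal G}=O(|\xi|^{-2})$, so $\int e^{i\theta\cdot j}\tilde{\mathcal G}\,d\theta=O(|j|^{-1/2})$. The difference between $G(j)$ and this integral is $\sum_ae^{i\theta_a\cdot j}\Psi_ac_a(j)\Psi_a^*$. In polar coordinates,
\begin{align*}
c_a(j)&=\int\beta(\xi)(e^{i\xi\cdot j}-1)M_a(\theta_a+\xi)^{-1}\frac{d\xi}{4\pi^2}\\
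&=-\frac{\log|j|}{4\pi^2}\int_{S^1}\big(M^{(2)}_a\big)^{-1}+O(1).\qedhere
\end{align*}
\end{proof}

\subsection{A Single Site Always Scatters}
A strong magnetic field acts as a Dirichlet obstacle \cite{HH}, up to Aharonov--Bohm phases. Such phases can be removed along a subsequence by recurrence, as in \cite{CF}. The next lemma is a version of this idea that needs no regularity of the set $\{du\ne0\}$.

Fix an idempotent ultrafilter on $\N=\{1,2,\dots\}$ \cite{HS}. It is nonprincipal, and limits along it satisfy $\lim_s\lim_tx_{s+t}=\lim_tx_t$ in any compact Hausdorff space. Put $D_t=i\nabla+tu$.

\begin{lemma}\label{recur}
Let $B\supset Q$ be a ball. Consider the sequences $\psi=(\psi_t)$ in $H^1(B)$ for which $\|\psi_t\|+\|D_t\psi_t\|$ is bounded. There is a linear map $\iota$ from such sequences to $H^1(B)$, commuting with multiplication by real smooth functions, such that:
\begin{enumerate}
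\item[(a)] $\overline{\iota\psi}\,\iota\psi'=\lim_t\overline{\psi_t}\psi'_t$ in $L^1(B)$;
\item[(b)] $\iota\psi=\lim_t\psi_t$ outside $\supp u$, and $\iota\psi=0$ on $\{du\neq0\}$;
\item[(c)] $\|(i\nabla+A)\iota\psi\|\le\lim_t\|(D_t+A)\psi_t\|$ for every bounded real $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By the diamagnetic inequality, $|\psi_t|$ converges to some $r$, strongly in $L^2$ and weakly in $H^1$. The function
\[
\Xi(a,b,c)=\frac{3ab\bar c}{|a|^2+|b|^2+|c|^2}
\]
is Lipschitz on $\C^3$ and smooth away from $0$. It is invariant under $(a,b,c)\mapsto(e^{i\alpha}a,e^{i\beta}b,e^{i(\alpha+\beta)}c)$. In the chain rule for $\Xi_{s,t}=\Xi(\psi_s,\psi_t,\psi_{s+t})$, we may therefore replace $i\nabla$ by $D_s$, $D_t$, $D_{s+t}$, respectively. Thus $\Xi_{s,t}$ is bounded in $H^1$. Define $\iota\psi=\lim_s\lim_t\Xi_{s,t}$, strongly in $L^2$ and weakly in $H^1$. Then $|\iota\psi|=r$. By homogeneity, $\iota$ commutes with real multipliers.

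2. The products $\varpi_t=\overline{\psi_t}\psi_t'$ are bounded in $W^{1,1}$. They converge in $L^1$ to some $\varpi$ with $|\varpi|=rr'$. On $\{rr'>0\}$, the product $\overline{\Xi_{s,t}}\Xi'_{s,t}$ converges in measure to $\varpi\varpi\bar\varpi/(rr')^2=\varpi$. Elsewhere both sides of (a) vanish. This proves (a). Since $\iota$ preserves inner products, it is linear.

3. Outside $\supp u$, the sequence $\psi_t$ converges in $L^2_{\rm loc}$, and $\Xi(a,a,a)=a$. If $b$ is a component of $du$ and $g\in C_0^\infty(B)$, the commutator of two components of $D_t$ gives $t\,|\int b|g\psi_t|^2|\le\|D_t(g\psi_t)\|^2$. Taking $g$ supported where $b$ has one sign proves (b).

4. Put $v_t=\re(\overline{\psi_t}D_t\psi_t)/|\psi_t|$, with $v_t=0$ where $\psi_t=0$. Let $v$ be its weak $L^2$ limit. Adding the phases of the three factors gives
\[
\re(\overline{\Xi_{s,t}}\,i\nabla\Xi_{s,t})=|\Xi_{s,t}|^2\Big(\frac{v_s}{|\psi_s|}+\frac{v_t}{|\psi_t|}-\frac{v_{s+t}}{|\psi_{s+t}|}\Big).
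\]
The coefficients of $v_s,v_t,v_{s+t}$ are Lipschitz functions of the three moduli, and converge in $L^2$ to $r,r,-r$. Hence $\re(\overline{\iota\psi}\,i\nabla\iota\psi)=rv$. By weak lower semicontinuity,
\begin{align*}
\|(i\nabla+A)\iota\psi\|^2&=\|\nabla r\|^2+\int_{r>0}|v+Ar|^2\\
&\le\lim_t\Big(\big\|\nabla|\psi_t|\big\|^2+\big\|v_t+A|\psi_t|\big\|^2\Big)=\lim_t\|(D_t+A)\psi_t\|^2.\qedhere
\end{align*}
\end{proof}

In the next theorem only the site $0$ is switched on, so $t$ is a scalar.

\begin{thm}\label{single}
For every $\varphi\in\V\setminus\{0\}$, the function $t\mapsto\la\varphi,W(t)(1+GW(t))^{-1}\varphi\ra$ does not vanish identically near $t=0$.
\end{thm}

\begin{proof}
1. Take concentric balls $Q\Subset Q'\Subset B$, and define
\[
\D=\{(Gf+c\varphi)|_B:\ c\in\C,\ f\in H^{-1},\ \supp f\subset\overline Q,\ \la\varphi,f\ra=0\}.
\]
For $\psi\in\D$ we have $f=(H_0-E_*)\psi$. Since $\varphi\not\equiv0$ on $Q$, it follows that $\|f\|_{-1}+|c|\le C\|\psi\|_{H^1(Q')}$. Thus $\D$ is closed in $H^1(B)$, and
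\begin{equation}\label{equiv}
\|\psi\|_{H^1(B)}\le C\|\psi\|_{H^1(Q')},\qquad\psi\in\D .
\end{equation}
The symmetry of $G$ gives $G(H_0-E_*)\xi=\xi$ for compactly supported $\xi$, so $H_0^1(Q)\subset\D$.

2. For real $t$, define a Hermitian form on $\D$ by
\[
a_t(\psi',\psi)=\la\psi',(H(t)-E_*)\psi\ra=\la Gf',f\ra+\la\psi',W(t)\psi\ra .
\]
If $g\in C_0^\infty(B)$ is real and equals $1$ on $Q'$, then
\begin{equation}\label{ims}
a_t(\psi,\psi)=\|(D_t+A_0)(g\psi)\|^2+\int\big((V_0-E_*)g^2-|\nabla g|^2\big)|\psi|^2 .
\end{equation}
Let $g_0\in C_0^\infty(Q)$ equal $1$ near $\supp u$. Applying \eqref{equiv} to $(1-g_0)\psi\in\D$, we obtain, uniformly in $t$,
\begin{equation}\label{coer}
\|D_t\psi\|^2_{L^2(B)}\le C\big(a_t(\psi,\psi)+C\|\psi\|^2_{L^2(B)}\big).
\end{equation}
So $a_t$ has discrete spectrum relative to $L^2(B)$, and its eigenvalues are continuous in $t$. Let $n_-(t)<\infty$ be the number of negative ones. The space $\D_0=\{\psi\in\D:\psi|_Q=0\}$ lies in the kernel of every $a_t$. Call its dimension $n_0$.

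3. Suppose the theorem is false. By the analytic Fredholm theorem, $\xi_t=(1+GW(t))^{-1}\varphi$ exists for $t$ outside a discrete set, and $\la\varphi,W(t)\xi_t\ra=0$ there. Hence $\xi_t=\varphi-GW(t)\xi_t$ belongs to $\D$, and $(H(t)-E_*)\xi_t=0$. Also $\xi_t\notin\D_0$, since otherwise $\varphi|_Q=0$. By continuity, $\dim\ker a_t\ge n_0+1$ for all real $t$.

Choose $s\in\R$ minimizing $n_-$, and put $k=n_-(s)+n_0+1$. For each $t\in\N$ there are orthonormal $\psi^1_t,\dots,\psi_t^k\in\D$ on whose span $a_{s+t}\le0$. By \eqref{coer}, Lemma \ref{recur} applies to these sequences. The functions $\iota\psi^l$ are orthonormal. They belong to $\D$, because $g_0\iota\psi^l\in H_0^1(Q)$ and $(1-g_0)\iota\psi^l$ is a weak limit of elements of $\D$. By \eqref{ims} and Lemma \ref{recur} with $A=A_0+su$, we have $a_s\le0$ on their span.

This span contains some $\xi\ne0$ orthogonal to $\D_0$ and to the negative eigenvectors of $a_s$. Then $\xi\in\ker a_s$, so $(H(s)-E_*)\xi=0$ in $Q$. But $\xi$ vanishes on the nonempty open set $\{du\ne0\}$. Unique continuation gives $\xi\in\D_0$, a contradiction.
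\end{proof}

\subsection{Weakly Coupled Clusters}
For a finite set $S\subset\Z^d$, let $X_S=\bigcup_{j\in S}Q_j$. For $t\in\C^S$, we regard $GW(t)$ as an operator on $H^1(X_S)$.

\begin{lemma}\label{cluster}
There is an integer $\kappa_0$ with the following property. Given $\varphi\in\V\setminus\{0\}$, $n\ge1$, and $\eta>0$, there are a set $S$ of $n$ sites, a fundamental solution $G'$, numbers $\rho>0$ and $b\neq0$, and an integer $1\le\kappa\le\kappa_0$ such that the function $\Phi(t)=\la\varphi,W(t)(1+G'W(t))^{-1}\varphi\ra$ satisfies
\[
\|G'W(\rho z)\|\le\tfrac14,\qquad
\Big|b^{-1}\Phi(\rho z)-\sum_{j\in S}z_j^\kappa/\kappa\Big|\le\eta\qquad\text{for }|z|_\infty\le3 .
\]
\end{lemma}

\begin{proof}
Write $\varphi=\Psi v$. The single-site matrix $\tau(t)=\Psi^*W(t)(1+GW(t))^{-1}\Psi$ is holomorphic near $0$ and Hermitian for real $t$, and $\tau(0)=0$. By Theorem \ref{single},
\[
\la v,\tau(t)v\ra=b_0t^k+O(t^{k+1}),\qquad \tau(t)v=t^\nu w+O(t^{\nu+1}),
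\]
with $b_0\neq0$ and $w\ne0$. The order $k$ is upper semicontinuous in $v$. It is therefore bounded on the unit sphere by some $\kappa_0$.

Take $S=\{qe_1,2qe_1,\dots,nqe_1\}$. By Dirichlet's approximation theorem, we may let $q\to\infty$ along a sequence for which $e^{iq\theta_a\cdot e_1}=1+O(q^{-c})$ for all $a$. Then $\varphi(\cdot+j)=\varphi+O(q^{-c})$ on $Q$ for $j\in S$.

In case (i), let $G'=G$. By Lemma \ref{green}, $\Phi(t)\to\sum_j\la v,\tau(t_j)v\ra$ uniformly near $0$. Take $\kappa=k$, then $\rho$ small, and then $q$ large.

In case (ii), put $\gamma=\log q$, $G'=G+\gamma\Psi\Gamma\Psi^*$, and $\rho=\gamma^{-2}$. Then $\|G'W(\rho z)\|=O(\gamma\rho)\to0$. After translation to $Q$, the $(j,j')$ block of $G'$ is
\[
\delta_{jj'}G(0)+\Psi c_{jj'}\Psi^*+O(q^{-1/2}),
\]
where $c_{jj}=\gamma\Gamma$, and $c_{jj'}=O(1)$ for $j\neq j'$. Summing first over the factors $G(0)$ in the Neumann series gives, for $|t|_\infty\le3\rho$,
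\[
\Phi(t)=\sum_j\la v,\tau(t_j)v\ra-\sum_{j,j'}\la v,\tau(t_j)c_{jj'}\tau(t_{j'})v\ra+O(\gamma^2\rho^{2\nu+1}+q^{-c}).
\]
If $k<2\nu$, this equals $b_0\sum t_j^k+o(\rho^k)$. If $k\ge2\nu$, it equals $-\gamma\la w,\Gamma w\ra\sum t_j^{2\nu}+o(\gamma\rho^{2\nu})$, and $\la w,\Gamma w\ra\ne0$. Take $\kappa=\min(k,2\nu)$ and $q$ large.
\end{proof}

\subsection{The Number of Incoming Waves}
Put $R_0=\lambda^{-1/(2d+4)}$.

\begin{lemma}\label{dim}
For each integer $K\ge1$ there are an integer $m(K)$, and radii $R'(\lambda)\to\infty$ as $\lambda\to0$, such that the following holds for small $\lambda$. For every real sequence $t'$ with $|t'|_\infty\le\lambda$, there is a space $\mathcal U$ of dimension at most $m(K)$ such that all solutions of $(H(t')-E_\lambda)\varphi=0$ in $B_{R_0}$ satisfy
\[
\dist_{H^1(B_{R'})}(\varphi,\mathcal U)\le\lambda^K\|\varphi\|_{H^1(B_{R_0})}.
\]
\end{lemma}

\begin{proof}
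1. The \L ojasiewicz inequality for $\det M_a$ gives $e(\theta)\ge c\dist(\theta,Z)^\mu$ for some $\mu\ge1$. Put $\gamma=1/(4\mu)$. We claim that for each $N$ there is a finite-dimensional space $\mathcal P_N$ such that solutions of $(H_0-E_*)\varphi=0$ in $B_R$ satisfy
\begin{equation}\label{per}
\dist_{H^1(B_{R^\gamma})}(\varphi,\mathcal P_N)\le C_NR^{-N}\|\varphi\|_{H^1(B_R)}.
\end{equation}
Normalize $\varphi$, and let $g\in C_0^\infty(B_R)$ equal $1$ on $B_{R/2}$. Then $f=(H_0-E_*)(g\varphi)$ vanishes on $B_{R/2}$. Let $\beta_a$ be a smooth cutoff to the $R^{-2\gamma}$-neighborhood of $\theta_a$. Floquet inversion gives
\begin{align*}
g\varphi={}&\sum_a\int\beta_a\Psi_a(\theta)\Psi_a(\theta)^*g\varphi\,d\theta\\
&+\int\Big(\mathcal G(\theta)-\sum_a\beta_a\Psi_a(\theta)M_a(\theta)^{-1}\Psi_a(\theta)^*\Big)f\,d\theta .
\end{align*}
On a unit cell, the $l$-th derivatives in $\theta$ of the second multiplier are $O(R^{(l+1)/2})$. Each integration by parts in $\theta$ gains a factor $R^{-1}$, so the second term is $O(R^{-\infty})$ in $H^1(B_{R/4})$. In the first term, replace the left factor $\Psi_a(\theta)$ by its Taylor polynomial of degree $l$ at $\theta_a$. The result lies in a fixed finite-dimensional space, and the error on $B_{R^\gamma}$ is $O(R^{d-\gamma(l+1)})$. This proves \eqref{per}.

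2. Now let $(H(t')-E_\lambda)\varphi=0$ in $B_R$, with $R\le R_0$. The operator
\begin{equation}\label{Y}
Y=g\,(H(t')-H_0-E_\lambda+E_*):H^1(B_R)\to H^{-1}
\end{equation}
has norm $O(\lambda)$, so $\|GY\|=o(\lambda^{1/2})$. The function $\varphi+GY\varphi$ solves the periodic equation in $B_{R/2}$.

Put $R_{i+1}=(R_i/2)^\gamma$ and $R'=R_{2K}$. Choose $N$, depending only on $K$, so that $R_{2K}^{-N}=O(\lambda)$. Consider the restriction map from solutions in $B_{R_i}$ to solutions in $B_{R_{i+1}}$, for $i<2K$. By \eqref{per}, it is within $\lambda^{1/2}$ of a map of rank at most $\dim\mathcal P_N$. The composition of these maps is therefore within $\lambda^K$ of a map of rank at most $2K\dim\mathcal P_N$.
\end{proof}

\section{Initial Estimate on the Spectrum of the Local Hamiltonian}\label{initial}

Let $\Lambda=\Lambda_L(x)$ be a cube of $L^d$ unit cells centered at $x$, regarded as a torus. Repeat the variables $\omega_j$, $j\in\Lambda$, periodically, and let $H_\Lambda$ be the resulting operator $H(\lambda\omega)$ on this torus. The set $\Sigma(\lambda)$ is the closure of the union of the spectra of $H(\lambda\omega)$ over $\omega\in I_0^{\Z^d}$. Hence
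\[
\sigma(H_\Lambda)\subset\Sigma(\lambda)\quad\text{for all }\omega\in I_0^{\Z^d}.
\]
With $p=32d(d+2)$, the estimate we need at an edge $E_0$ is
\begin{equation}\label{ISE}
\PP\{\dist(E_0,\sigma(H_{\Lambda_L}))\le L^{-1/5}\}\le L^{-p}.
\end{equation}

\begin{thm}\label{initialthm}
In the setting of Theorem \ref{main1}, \eqref{ISE} holds at $E_0=E_\lambda$ for all small $\lambda$, at a scale $L(\lambda)$ tending to infinity as $\lambda\to0$. At each edge in Theorem \ref{main2}, it holds for infinitely many $L$.
\end{thm}

The rest of this section proves this theorem.

\subsection{Eigenvalues Near the Edge Are Almost Critical}
Let $\varsigma=1$ if the gap lies below $E_*$, and $\varsigma=-1$ otherwise. If $\sigma(H)\subset\Sigma(\lambda)$, the spectral theorem gives
\begin{equation}\label{var}
\varsigma\la\psi,(H-E_\lambda)\psi\ra\ge-C\|(H-E_\lambda)\psi\|_{-1}^2,\qquad\psi\in H^1,
\end{equation}
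uniformly for small $\lambda\ge0$. Indeed, only the spectrum beyond the gap contributes negatively.

Fix an integer $K\ge0$, and put
\[
h=\lambda^{K+1},\qquad\varepsilon=\lambda h^3,\qquad L=\lceil\varepsilon^{-5}\rceil .
\]
An \emph{edge state} is a normalized eigenfunction $\psi$ of $H_{\Lambda_L}$ whose eigenvalue $E$ satisfies $|E-E_\lambda|\le\varepsilon$. Set
\[
J_j=\la\psi,\partial_{t_j}H(\lambda\omega)\psi\ra=2\re\la u_j\psi,(i\nabla+A_0+\lambda A_\omega)\psi\ra .
\]

Call the site $j$ \emph{free} if $I_0$ meets both $\omega_j+[h^2,h]$ and $\omega_j-[h^2,h]$. If two points of $I_0$ violate the same one of these conditions and are within distance $h$, they are within distance $h^2$. So $j$ is non-free with probability $O(h)$. Let $\Omega_\lambda$ be the event that no cube of side $r=\lambda^{-1/(2d)}$ contains $k$ non-free sites. For a large fixed $k=k(K,d)$ and small $\lambda$,
\[
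\PP(\Omega_\lambda^c)\le CL^d(C\lambda^{1/2})^k\le\tfrac12L^{-p}.
\]

\begin{lemma}\label{crit}
Every edge state satisfies $\sum_{j\ {\rm free}}|J_j|\le Ch$. Suppose that $E_*$ is not an eigenvalue of $H_0$, and let $X$ be the union of the cells within a fixed distance of the non-free sites. Then $\|\psi\|_{L^2(X)}\to0$ as $\lambda\to0$, uniformly over edge states on $\Omega_\lambda$.
\end{lemma}

\begin{proof}
Put $m_j=\|\psi\|^2_{H^1(Q_j)}$, so that $\sum m_j\le C$. If $\omega_j+a_j\in I_0$ for all $j$, then \eqref{var} for the configuration $\omega+a$ gives
\[
-\varsigma\lambda\sum_j a_jJ_j\le C\varepsilon+C_1\lambda^2\sum_j a_j^2m_j .
\]
At each free site with $|J_j|\ge2C_1\lambda hm_j$, choose $h^2\le|a_j|\le h$ with $\varsigma a_jJ_j\le0$. Take $a_j=0$ elsewhere. The sum of $|J_j|$ over the chosen sites is then at most $C\varepsilon/(\lambda h^2)=Ch$. The other free sites contribute $O(\lambda h)$.

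Let $H_{0,\Lambda}$ be $H_0$ on the torus. Then
\begin{equation}\label{quasi}
\|(H_{0,\Lambda}-E_*)\psi\|_{-1}\le C\lambda .
\end{equation}
Thus $\psi=f(H_{0,\Lambda})\psi+O(\lambda)$ for any $f\in C_0^\infty(\R;[0,1])$ equal to $1$ near $E_*$. The kernel of $f(H_{0,\Lambda})^2$ is the periodization of that of $f(H_0)^2$. On $\Omega_\lambda$, Schur's test gives
\[
\|1_Xf(H_{0,\Lambda})\|^2\le C\|f(H_0)\chi_0\|^2+\sum_{|j|\ge r/4}\|\chi_0f(H_0)^2\chi_j\|,
\]
with $C$ independent of $f$ and $\lambda$. The terms of the sum decay faster than any power \cite{GK}, so the sum tends to $0$ with $\lambda$. The first term tends to $0$ as $\supp f$ shrinks to $E_*$, by local compactness and because $E_*$ is not an eigenvalue.
\end{proof}

\subsection{The Case (Gh$'$)}
Take $K=0$. By polarization, some combination $\varphi$ of two Bloch solutions has $c_0\neq0$, where $c_j=\la\varphi,\partial_{t_j}H(0)\varphi\ra$. The sequence $c_j$ is a real trigonometric polynomial in $j$, so $|c_j|$ has positive mean. By (H3), we can choose $\omega_j\in I_0$ with $\varsigma\omega_jc_j\le-c|c_j|$. Apply \eqref{var} on $\R^d$ to the normalization of $g(\cdot/R)\varphi$, where $g$ is a real cutoff, and let $R\to\infty$. This gives
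\begin{equation}\label{shift}
\varsigma(E_\lambda-E_*)\le-c\lambda+C\lambda^2 .
\end{equation}

Suppose that an edge state $\psi$ exists on $\Omega_\lambda$. Since $|J_j|\le C\|\psi\|_{L^2(Q_j)}m_j^{1/2}$, Lemma \ref{crit} gives $\sum_j|J_j|=o(1)$. Use \eqref{var} for $H_{0,\Lambda}$, together with \eqref{quasi}, to obtain
\[
-C\lambda^2\le\varsigma\la\psi,(H_{0,\Lambda}-E_*)\psi\ra
=\varsigma\Big(E-E_*-\lambda\sum_j\omega_jJ_j\Big)+O(\lambda^2).
\]
This contradicts \eqref{shift} for small $\lambda$. Hence \eqref{ISE} holds.

\subsection{A Sublevel Set Estimate}
The following lemma is an elementary quantitative relative of the bounds on log canonical thresholds in \cite{FEM}. Let $\|F\|_{\ell^1}$ be the sum of the moduli of the Taylor coefficients of $F$ at $0$.

\begin{lemma}\label{sublevel}
Let $0\le k<\kappa_0$. Let $F_1,\dots,F_n$ be power series in $z\in\C^n$ with $\|F_j-z_j^k\|_{\ell^1}\le1/(4n)$. Then, for $\delta<1/2$,
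\[
\big|\{z\in[-1,1]^n:\max_j|F_j(z)|\le\delta\}\big|\le C(n,\kappa_0)\,\delta^{n/(8\kappa_0)} .
\]
\end{lemma}

\begin{proof}
The set is empty if $k=0$, so let $k\ge1$. Call a multi-index $\alpha$ \emph{low} if $\sum_j\lfloor\alpha_j/k\rfloor<n$. There are $k^n\binom{2n-1}{n}<(4k)^n$ low indices. For every other $\alpha$, choose a multi-index $\gamma$ with $|\gamma|=n$ and $k\gamma\le\alpha$. Define an operator $\mathcal T$ on $\ell^1$ by $\mathcal Tz^\alpha=z^\alpha$ for low $\alpha$, and $\mathcal Tz^\alpha=z^{\alpha-k\gamma}F^\gamma$ otherwise. Then $\|\mathcal T-1\|\le e^{1/4}-1<1/2$.

By counting dimensions, there is a polynomial $P$, of degree less than $4k$ in each variable and with $\|P\|_{\ell^1}=1$, such that $\mathcal T^{-1}P$ has no low terms. Hence $|P|\le2\delta^n$ on the set in question.

For a polynomial $P_1$ in one variable of degree less than $4k$, factorization and H\"older's inequality give $\int_{-1}^1|P_1|^{-1/(8k)}\le C|a|^{-1/(8k)}$ for each coefficient $a$ of $P_1$. Apply this in one variable after another, following the largest coefficient of $P$. We get $\int_{[-1,1]^n}|P|^{-1/(8k)}\le C$. Chebyshev's inequality completes the proof.
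\end{proof}

\subsection{The Case (H5$'$)}
Since $Z$ is finite, $E_*$ is not an eigenvalue of $H_0$. Choose, in this order,
\[
K=16\kappa_0,\qquad m=m(K+2),\qquad n=2m(K+1)+5(3K+4)(d+p)+1 .
\]
Constants below may depend on these choices, but not on $\lambda$.

1. \emph{Choice of clusters.} Let $\mathcal S=\{\varphi\in\V:\|\chi_0\varphi\|=1\}$. This set is compact by unique continuation. For $\varphi_0\in\mathcal S$, take $S,G',\rho,b,\kappa$ from Lemma \ref{cluster}. By Cauchy's estimates, we can choose $\eta$ so small that
\[
\|(\rho/b)(\partial_j\Phi)(\rho z)-z_j^{\kappa-1}\|_{\ell^1}\le1/(8n),\qquad j\in S.
\]

Let $t'$ be a real sequence with $|t'|_\infty\le\lambda$ that vanishes on $S$. For $t\in\C^S$, put $W'(t)=H(t'+t)-H(t')$. Define $Y$ by \eqref{Y} with $R=2R_0$, and set $G^\natural=G'(1+YG')^{-1}$. Then $(H(t')-E_\lambda)G^\natural f=f$ in $B_{R_0}$, and $\|G^\natural-G'\|\le C\lambda R_0^{2d+2}\to0$. For $\varphi\in H^1(X_S)$, define
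\[
\psi(t)=(1+G^\natural W'(t))^{-1}\varphi,\qquad
F_j(z;\varphi)=\frac\rho b\big\la\psi(\rho\bar z),(\partial_jW')(\rho z)\psi(\rho z)\big\ra .
\]
These functions are holomorphic for $|z|_\infty\le3$ and locally Lipschitz in $\varphi$, uniformly for small $\lambda$. They converge uniformly to $(\rho/b)(\partial_j\Phi)(\rho z)$ as $\lambda\to0$ and $\varphi\to\varphi_0$. So there is $\eta_0=\eta_0(\varphi_0)>0$ such that Lemma \ref{sublevel} applies to them whenever $\lambda$ is small and $\|\varphi-\varphi_0\|_{H^1(X_S)}\le3\eta_0$.

Cover $\mathcal S$ by finitely many of the sets $\{\|\varphi-\varphi_0\|_{H^1(X_S)}<\eta_0\}$. Fix a ball $B$ containing the unit cell and all the corresponding sets $X_S$.

2. \emph{Choice of a center.} Let $\psi$ be an edge state on $\Omega_\lambda$, and put $\Delta(x)=\dist_{H^1(B)}(\psi(\cdot+x),\V)$. We claim that $\sum_{x\in\Lambda}\Delta(x)^2\le o_\lambda$, where $o_\lambda>0$ is deterministic and tends to $0$ with $\lambda$. By compactness and ellipticity, for each $\eta>0$ every $\theta$-quasiperiodic function $\xi$ satisfies
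\[
\dist_{H^1(B)}(\xi,\V)^2\le\eta\|\xi\|_{H^1}^2+C_\eta\|(H_0-E_*)\xi\|_{-1}^2 .
\]
The norms on the right are fiber norms, and $C_\eta$ is independent of $\theta$. The quadratic form $\sum_x\Delta(x)^2$ is translation invariant, so it splits over the Floquet components of $\psi$. The claim now follows from \eqref{quasi}.

Consider the $x\in\Lambda$ for which all sites in $B+x$ are free. By Lemma \ref{crit}, the sum of $\|\chi_x\psi\|^2$ over these $x$ is at least $1/2$, and the sum of
\[
a(x)=R_0^{-d}\|\psi\|^2_{H^1(B_{R_0}+x)}+h^{-1}\sum_{j\in B+x}|J_j|+o_\lambda^{-1}\Delta(x)^2
\]
is bounded. So for one such $x$ we have $a(x)\le C\|\chi_x\psi\|^2$ and $\chi_x\psi\ne0$. Translate this $x$ to $0$, and rescale so that $\|\chi_0\psi\|=1$. Enlarging $B$ beforehand so that it contains each $S$, we find that one of our finitely many $\varphi_0$ satisfies
\begin{equation}\label{event}
\|\psi\|_{H^1(B_{R_0})}\le CR_0^{d/2},\quad
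\max_{j\in S}|J_j|\le Ch,\quad
\|\psi-\varphi_0\|_{H^1(X_S)}\le2\eta_0 .
\end{equation}

3. \emph{Counting.} Fix $x$ and $\varphi_0$, and condition on the variables outside $S$. These determine $t'$, $G^\natural$, and the space $\mathcal U$ of Lemma \ref{dim} with exponent $K+2$. Choose an $h$-net in
\[
\{\varphi\in\mathcal U|_{X_S}:\|\varphi-\varphi_0\|_{H^1(X_S)}\le3\eta_0\}
\]
with at most $Ch^{-2m}$ points. This net does not depend on $t=(\lambda\omega_j)_{j\in S}$.

Suppose that $\psi$ satisfies \eqref{event}. Put
\[
\varphi_1=\psi+G^\natural W'(t)\psi,\qquad
\varphi_2=\varphi_1-(E-E_\lambda)G^\natural(1_{B_{R_0}}\psi).
\]
Then $(H(t')-E_\lambda)\varphi_2=0$ in $B_{R_0}$. In $H^1(B_{R_0})$ we have $\|\varphi_1-\varphi_2\|\le h$ and $\|\varphi_2\|\le\lambda^{-1}$. Also $\varphi_1=\psi+O(\lambda)$ on $X_S$. By Lemma \ref{dim}, $\varphi_1$ is within $3h$ of a point $\varphi$ of the net. Since $F_j(t/\rho;\varphi_1)=\rho J_j/b$, we obtain
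\[
\max_{j\in S}|F_j(t/\rho;\varphi)|\le Ch\le\lambda^K .
\]
The density of $t/\rho$ is at most $C\lambda^{-n}$. For a fixed $\varphi$, Lemma \ref{sublevel} therefore bounds the probability of this inequality by $C\lambda^{-n}\lambda^{2n}$. Summing over the net, over $\varphi_0$, and over $x$, we find for small $\lambda$ that
\[
\PP\{\Omega_\lambda\text{ holds and an edge state exists}\}\le CL^dh^{-2m}\lambda^n\le\tfrac12L^{-p}.
\]
This proves \eqref{ISE}.

\subsection{Arbitrary Disorder}
For Theorem \ref{main2}(a), we use a Lifshitz-type argument, as in \cite{N}. Let $\phi>0$ be the periodic ground state of $H_0$, with energy $E_*$, and put $D=i\nabla+\lambda A_\omega$. Then
\[
\la\phi f,(H_\Lambda-E_*)\phi f\ra=\int\phi^2|Df|^2,
\]
and the same identity holds on $\R^d$. Since $0\in I_0$, it follows that $\inf\Sigma(\lambda)=E_*$.

Let $\mu_j$ be the lowest Neumann eigenvalue of $D^2$ on $Q_j$. If $\mu_j=0$, then $dA_\omega=0$ on $Q_j$. Given the other variables, this holds for at most one value of $\omega_j$. Hence $\PP\{\mu_j\ge\eta\}\ge1/2$ for some $\eta>0$, and these events have finite range of dependence. Put $r=\lceil\log^2L\rceil$. With probability at least $1-L^d2^{-cr^d}$, every lattice cube of side $r$ in $\Lambda$ contains some $Q_j$ with $\mu_j\ge\eta$. On such a cube, the Poincar\'e and diamagnetic inequalities give
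\[
\|f\|^2\le Cr^d\|f\|_{L^2(Q_j)}^2+Cr^{d+2}\big\|\nabla|f|\big\|^2\le C_\eta r^{d+2}\|Df\|^2 .
\]
Thus $H_\Lambda\ge E_*+cr^{-d-2}$, and \eqref{ISE} holds for all large $L$.

For Theorem \ref{main2}(b), we use the thin tails of $h_0$, as in \cite{KSS}. Here $\Sigma(\lambda)$ increases with $\lambda$. For $M\in\N$, consider the pairs $(\lambda,E)$ such that $E$ is an edge of $\Sigma(\lambda)$ and
\begin{equation}\label{flat}
\dist(E,\Sigma(\lambda-\delta))\le\delta^M\quad\text{for all small }\delta>0 .
\end{equation}
Let $\mathcal N_M$ be the set of energies occurring in such pairs. Divide the pairs into countably many classes according to the following data: a rational $y$ in the gap, the sign of $E-y$, and an integer $k$ such that $|E-y|>1/k$ and \eqref{flat} holds for $\delta\le1/k$.

Suppose that $(\lambda,E)$ and $(\lambda',E')$ are in one class and $0\le\lambda'-\lambda\le1/k$. Then the point of $\Sigma(\lambda)$ nearest to $E'$ is $E$, so $|E-E'|\le|\lambda-\lambda'|^M$. Hence $\mathcal N_M$ has Hausdorff dimension at most $1/M$, and $\mathcal N=\bigcap_M\mathcal N_M$ has dimension zero.

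Let $E_0\notin\mathcal N_M$ be an edge of $\Sigma(\lambda)$. There are arbitrarily small $\delta$ with $\dist(E_0,\Sigma(\lambda-\delta))>\delta^M$. Put $L=\lceil\delta^{-5M}\rceil$. Except with probability $L^dO(\delta^\infty)$, all the $\lambda\omega_j$, $j\in\Lambda_L$, lie in $(\lambda-\delta)I_0$. In that case $\sigma(H_{\Lambda_L})\subset\Sigma(\lambda-\delta)$. This gives \eqref{ISE}, and completes the proof of Theorem \ref{initialthm}. \qed

\section{A Conditional Wegner Estimate for Random Vector Potentials}\label{wegner}

The use of Cartan's lemma in place of monotonicity is due to Bourgain \cite{B}, and was developed for lattice models by Kr\"uger \cite{Kr}. We give a continuum version. Write $R_\Lambda(E)=(H_\Lambda-E)^{-1}$. In this section and the next, constants depend only on $d$, $u$, and upper bounds for $\|A_0\|_\infty$, $\|V_0\|_\infty$, $\|h_0\|_\infty$, $\lambda$, and $|E|$. In particular, they are uniform as $\lambda\to0$.

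\begin{thm}\label{cartan}
Fix $k$, and let $\ell$ be large depending on $k$. Let $T\subset\Lambda\cap\Z^d$ be covered by $k$ cubes of side $\ell$. Suppose that $\|R_\Lambda(E)\|\le e^\ell$ for a configuration $\omega^0$ with values in $[-1,1]$. Resample the variables in $T$ independently with density $h_0$. Then
\[
\PP\{\|R_\Lambda(E)\|\ge\exp(\ell^{2d+3})\}\le e^{-\ell}.
\]
\end{thm}

\begin{proof}
1. Let $R^0$ be the resolvent at $\omega^0$. For $z\in\C^T$ with $|z|_\infty\le12$, put $U(z)=H(\lambda(\omega^0+z))-H(\lambda\omega^0)$. Let $\mathcal F\subset H^{-1}(\Lambda)$ consist of the distributions supported in $\bigcup_{j\in T}\supp u_j$. The operator $U(z)$ maps into $\mathcal F$. Since $u\in C^1$, we have
\[
\|U(z)\psi\|_{-1}\le C\|\psi\|_{L^2(X_T)}.
\]
Thus $B(z)=U(z)R^0$ has norm at most $Ce^\ell$ on $\mathcal F$.

2. Let $w=(e^{-\dist(\cdot,X_T)}-e^{-\ell})_+$. Then $|\nabla w|\le w+e^{-\ell}$ and $|\supp w|\le C\ell^d$. For $f\in\mathcal F$, put $\psi=R^0f$ and test its equation against $w^2\psi$. Using $e^{-\ell}\|\psi\|\le C\|f\|_{-1}$, we obtain
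\[
\|w\psi\|_{H^1}\le C(\|w\psi\|+\|f\|_{-1}).
\]
Cover $\supp w$ by cubes of a grid with small fixed mesh $\delta$, and require that $w\psi$ have mean zero on each. This defines a closed subspace $\mathcal F_1\subset\mathcal F$ of codimension at most $C\ell^d$. On it, Poincar\'e's inequality gives $\|w\psi\|\le C\delta\|f\|_{-1}$. So $\|B(z)|_{\mathcal F_1}\|\le1/2$ for a suitable $\delta$.

3. The Schur complement $\Theta(z)$ of $1+B(z)$ on $\mathcal F_1^\perp$ is therefore a holomorphic matrix of size at most $C\ell^d$. It satisfies $\Theta(0)=1$ and $\|\Theta(z)\|\le Ce^\ell$. The resolvent at $\omega^0+z$ is
\[
R^0-R^0(1+B(z))^{-1}U(z)R^0 .
\]
For $M=C\ell^{d+1}$ we have $|\det\Theta|\le e^M$, and by Cramer's rule the norm of this resolvent is at most $e^M/|\det\Theta(z)|$.

4. We use Cartan's lemma \cite[Ch.~I, Theorem 11]{L} in the following form. If $F$ is holomorphic for $|\zeta|\le6$, with $F(0)=1$ and $|F|\le e^M$, then
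\[
|\{\zeta\in[0,1]:|F(\zeta)|\le e^{-s}\}|\le Ce^{-s/M}.
\]
Apply this to $\det\Theta$ along each ray from $0$ to the boundary of $[-2,2]^T$, with $s=\ell^{2d+3}-M$, and integrate over the rays. The probability in the theorem is at most $C|T|(4\|h_0\|_\infty)^{|T|}e^{-s/M}$. Since $|T|\le C\ell^d$, this is at most $e^{-\ell}$.
\end{proof}

\section{Proof of the Localization Theorems}\label{loc}

Theorems \ref{main1} and \ref{main2} follow from Theorem \ref{initialthm} and the criterion below. Its proof inserts Theorem \ref{cartan} into the scheme of von Dreifus and Klein \cite{DK}.

\begin{thm}
There is $L_*$, depending only on the quantities listed in section \ref{wegner}, such that $H_\omega(\lambda)$ is localized at $E_0$ whenever \eqref{ISE} holds for one $L_0\ge L_*$.
\end{thm}

Put $\alpha=16(d+2)$, so that $p=2\alpha d$. Define
\begin{gather*}
L_{i+1}=L_i^\alpha,\qquad m_0=2L_0^{-1/4},\qquad m_{i+1}=m_i-5L_i^{-1/2},\\
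I=\{E:|E-E_0|\le\tfrac12L_0^{-1/5}\}.
\end{gather*}
Then $m_i\ge L_0^{-1/4}$ for all $i$. Distances are now measured in the maximum norm on the relevant torus. A box $\Lambda$ of side $L_i$ is \emph{good at $E$} if
\[
\|\chi_xR_\Lambda(E)\chi_y\|\le\exp(L_i^{1/2}-m_i|x-y|)\quad\text{for all }x,y .
\]
Otherwise it is \emph{bad}. We prove by induction that, for two boxes of side $L_i$ with independent variables,
\begin{equation}\label{ind}
\PP\{\text{both are bad at some common }E\in I\}\le L_i^{-2p}.
\end{equation}

For $i=0$, this follows from \eqref{ISE} and the Combes--Thomas estimate \cite{GK}. That estimate gives $\|\chi_xR_\Lambda(E)\chi_y\|\le C\eta^{-1}e^{-c\eta|x-y|}$ when $\dist(E,\sigma(H_\Lambda))\ge\eta$ and $\eta\le1$.

Assume \eqref{ind} at step $i$, and write $\ell=L_i$ and $L=L_{i+1}$. At a fixed energy in $I$, an $\ell$-box is then bad with probability at most $\ell^{-p}=L^{-2d}$. Fix an even $k$ with $dk\ge2p+d+2$.

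\subsection{Deterministic Estimates}
Suppose that $\Lambda_\ell(x)$ is good, and that $(H-E)\psi=f$ in it, where $H$ is $H_{\Lambda_L}$ or $H_\omega(\lambda)$. The operators $H$ and $H_{\Lambda_\ell(x)}$ agree except within a fixed distance of the boundary. For a cutoff $g$ vanishing there, we have $g\psi=R_{\Lambda_\ell(x)}(E)(gf+[H,g]\psi)$. With Caccioppoli's inequality, this gives
\begin{equation}\label{gri}
\|\chi_x\psi\|\le e^{2\sqrt\ell}\|f\|_{L^2(\Lambda_\ell(x))}+e^{-\mu\ell/2}\max_{|x'-x|\le\ell/2}\|\chi_{x'}\psi\|,
\end{equation}
where $\mu=m_i-4\ell^{-1/2}$. If all $\ell$-boxes in $\Lambda_L$ are good, summing the squares gives $\|R_{\Lambda_L}(E)\|\le e^\ell$.

\begin{lemma}\label{det}
Suppose that the centers of the bad $\ell$-boxes in $\Lambda_L$ are covered by $k$ cubes of radius $\ell$, and that $\|R_{\Lambda_L}(E)\|\le\exp(L^{1/8})$. Then $\Lambda_L$ is good at $E$.
\end{lemma}

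\begin{proof}
Let $\psi=R_{\Lambda_L}(E)f$, where $f=\chi_yf$ has norm one. Let $\mathcal B$ be the union of the $k$ cubes and the cube of radius $\ell$ at $y$. Write $\mathcal B_s$ for its $s$-neighborhood, and put $r=L^{1/4}$. Let $\varrho(x)$ be the measure of
\[
[0,|x-y|]\setminus\{|x'-y|:x'\in\mathcal B_{3r}\}.
\]
This function is $1$-Lipschitz and constant on each component of $\mathcal B_{3r}$, and $\varrho(x)\ge|x-y|-Cr$.

Let $U=\max_xe^{m_{i+1}\varrho(x)}\|\chi_x\psi\|$. Since $m_{i+1}<\mu$, \eqref{gri} shows that the maximum is attained at some $x\in\mathcal B$. Let $\mathcal C$ be the component of $\mathcal B_{3r}$ containing $x$. Take a cutoff $g$ equal to $1$ on $\mathcal B_r\cap\mathcal C$ and supported in $\mathcal B_{r+1}\cap\mathcal C$. Starting near $\supp\nabla g$, we can iterate \eqref{gri} $\lfloor r/\ell\rfloor$ times within $\mathcal C\setminus\mathcal B$. Hence
\[
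\|[H,g]\psi\|\le CL^de^{-\mu r/4}e^{-m_{i+1}\varrho(x)}U .
\]
Moreover, $gf=0$ unless $\varrho(x)=0$. The identity $g\psi=R_{\Lambda_L}(E)(gf+[H,g]\psi)$ now gives
\[
U\le \exp(L^{1/8})\,(1+CL^de^{-\mu r/4}U).
\]
So $U\le2\exp(L^{1/8})$, which implies the lemma.
\end{proof}

\subsection{Wegner Estimate}
We claim that, for each $E\in I$,
\begin{equation}\label{weg}
\PP\{\|R_{\Lambda_L}(E)\|\ge\exp(\ell^{2d+3})\}\le L^{-dk}.
\end{equation}
Let $\omega'$ be an independent copy of $\omega$, and tile $\Lambda_L$ by cubes of side $\ell$. For a union $T$ of tiles, let $\omega^T$ equal $\omega'$ on $T$ and $\omega$ elsewhere. Call $x$ \emph{suspect} if $\Lambda_\ell(x)$ is bad at $E$ for some $\omega^T$. A box meets at most $2^d$ tiles, so this has probability at most $CL^{-2d}$. For disjoint boxes these events are independent. Thus the suspect sites are covered by $k$ cubes of radius $\ell$, except with probability $(CL^{-d})^{k+1}$.

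Suppose that they are so covered, and that all $\ell$-boxes are good for $\omega'$. The latter event is independent of $\omega$ and has probability at least $1/2$. Let $T$ be the union of the tiles meeting a box with suspect center. It has at most $5^dk$ tiles. All $\ell$-boxes are good for $\omega^T$: those with suspect centers lie in $T$, and the others are good by definition. So the resolvent at $\omega^T$ has norm at most $e^\ell$.

There are at most $\ell^C$ possible sets $T$. For each fixed one, condition on $\omega'$ and on $\omega$ outside $T$, and apply Theorem \ref{cartan} with $\omega^0=\omega^T$. The probability in \eqref{weg} is then at most $2(CL^{-d})^{k+1}+2\ell^Ce^{-\ell}$, which proves the claim.

\subsection{Multiscale Analysis}
Suppose that the covering hypothesis of Lemma \ref{det} fails at some $E\in I$. Then $\Lambda_L$ contains $k/2$ disjoint pairs of boxes that are bad at $E$. By \eqref{ind}, this has probability at most $(L^{2d}\ell^{-2p})^{k/2}=L^{-dk}$.

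Outside these events, two independent $L$-boxes can both be bad at $E\in I$ only if both have spectrum within $\exp(-L^{1/8})$ of $E$. Condition on the first box. It has at most $CL^d$ eigenvalues within distance $1$ of $I$. Apply \eqref{weg} to the second box at the point of $I$ nearest to each of them. The total probability is at most $2L^{-dk}+CL^{d-dk}\le L^{-2p}$. This completes the induction.

By the Borel--Cantelli lemma, the following holds almost surely for each $x_0$ and all large $i$. If $E\in I$ and $L_i<|x-x_0|\le4L_{i+1}$, then one of $\Lambda_{L_i}(x_0)$ and $\Lambda_{L_i}(x)$ is good at $E$.

Let $\psi$ be a polynomially bounded solution of $H_\omega(\lambda)\psi=E\psi$, with $E\in I$ and $\chi_{x_0}\psi\ne0$. By \eqref{gri}, the box $\Lambda_{L_i}(x_0)$ is bad for all large $i$. For $2L_i<|x-x_0|\le2L_{i+1}$, we can therefore iterate \eqref{gri} $\lfloor|x-x_0|/L_i\rfloor$ times starting from $x$. Hence $\psi$ decays exponentially. The spectral measure is carried by the energies that admit a nonzero polynomially bounded solution; see \cite[\S C.5]{S}, whose trace bound extends to our operators by the diamagnetic inequality. The theorem follows. \qed

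\section{Examples and Remaining Cases}\label{examples}

Suppose that $du=0$. Since $d\ge2$, we have $u=\nabla g$ with $g$ compactly supported, and $H_\omega(\lambda)$ is gauge equivalent to $H_0$. The eigenvalues of $H_0$ form a discrete set, which does not contain $E_*$ under (H5$'$). So there is no localization at $E_\lambda=E_*$.

Now let $A_0=0$. If one of the Bloch waves at $E_*$ is real, the corresponding diagonal entry of the matrix in (Gh) is zero for every $u$. As observed in \cite[\S6]{GHK}, this happens in the standard examples of periodic Schr\"odinger operators with nondegenerate gap edges. Theorem \ref{main1} applies to all of them.

Tao and Yang \cite[Theorem 1.1]{TY} prove that there is a residual set of real $V_0\in L^\infty(\R^d/\Z^d)$ with the following property. Each endpoint of each bounded gap of $-\Delta+V_0$ is attained by a single band, at finitely many quasimomenta, with definite Hessian. This implies (H5$'$), and gives the following consequence.

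\begin{cor}
Let $A_0=0$, and assume (H3). For $V_0$ in a residual set, the following holds at every internal band edge and for every $u\in C_0^1(\R^d;\R^d)$. The operator $H_\omega(\lambda)$ is localized at $E_\lambda$ for all small $\lambda>0$ if and only if $du\not\equiv0$.
\end{cor}

It is natural to expect that (H1)--(H3) alone imply localization at every edge for every $\lambda>0$. We have not proved this. At weak disorder, Theorem \ref{main1} leaves out the edges at which both (H5$'$) and (Gh$'$) fail. At general disorder, Theorem \ref{main2}(b) needs a smooth density, and leaves out the edges that are stationary to infinite order in the sense of \eqref{flat}. Their energies form a set of dimension zero, but one such energy may be an edge for a whole interval of $\lambda$. By section \ref{loc}, only the initial estimate \eqref{ISE} is missing in these cases.

\end{document}
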